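\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}

\title{Optimal MMS Allocations for Gross Substitutes\\ with Bounded Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For additive valuations, the best maximin share (MMS) guarantee was recently shown to tend to $1$ as the number $n$ of agents grows. We study the same question for substitutes, in the setting for which the MMS was introduced: many agents, each of whom wants at most $r$ goods. For gross substitutes valuations we find the optimal constant. For every $r$ and all sufficiently large $n$, a $2/3$-MMS allocation exists. For every even $n$, there is an instance with $r=2$ in which no allocation does better. The same proof gives $3/5$-MMS allocations for submodular valuations with bounded demand. The best guarantee previously known for either class was $10/27$.
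\end{abstract}

\section{Introduction}

We consider the division of indivisible goods among $n$ agents with equal claims. The \emph{maximin share} (MMS) of an agent is the largest value $\mu$ such that the goods can be split into $n$ bundles, each worth at least $\mu$ to her. An allocation is \emph{$\alpha$-MMS} if it gives every agent at least an $\alpha$ fraction of her share. Budish~\cite{Budish} introduced this benchmark for course allocation. In that application there are many students, each takes only a few courses, and their preferences are not additive.

Most of the subsequent theory concerns additive valuations. Exact MMS allocations need not exist~\cite{KPW}, but $7/9$-MMS allocations do~\cite{HZ}. Lin, Liu, Tao, Wu, and Zhang~\cite{LLTWZ} and, independently, Feige and Grinberg~\cite{FG} proved that the loss vanishes in large markets: for every $\varepsilon>0$, a $(1-\varepsilon)$-MMS allocation exists once $n$ is large enough. Both proofs begin by making all agents rank the goods in the same order. This reduction is not available when the value of a good depends on what else the agent holds.

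Beyond additivity, much less is known. For submodular valuations the best guarantee is $10/27$, due to Ben Uziahu and Feige~\cite{BF}, and no guarantee above $2/3$ is possible for any $n\ge2$~\cite{CCMS}. We are not aware of a better guarantee for \emph{gross substitutes}~\cite{KC}, the standard class of preferences in matching markets, even when $n$ is large and the demand of each agent is bounded. This leaves the following question.

\begin{quote}
\centering\it What fraction of the MMS can a large market guarantee when goods are substitutes?
\end{quote}

\subsection{Our Results}

A valuation has \emph{demand at most $r$} if every set contains a subset of at most $r$ goods with the same value. We answer the question for gross substitutes with bounded demand.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Main Result (Theorems~\ref{thm:main} and~\ref{thm:upper}).}
\emph{Fix $r$. For all sufficiently large $n$ and any number of goods, $n$ agents with gross substitutes valuations of demand at most $r$ have a $2/3$-MMS allocation. The constant $2/3$ is best possible for every $r\ge2$ and every even $n$. For submodular valuations of demand at most $r$, a $3/5$-MMS allocation exists for all sufficiently large $n$.}
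\end{tcolorbox}

The class includes assignment valuations with at most $r$ slots, additive valuations under agent-specific matroid constraints of rank at most $r$, and every gross substitutes valuation restricted to its best $r$ goods. The guarantee holds for every agent, with no $\varepsilon$ loss, and the constant does not depend on $r$.

\paragraph{Limitations.}
The bound on the demand is used throughout the proof, and we do not know whether $2/3$ remains the answer without it. In particular, our theorem does not contain the additive results of~\cite{LLTWZ,FG}. We prove existence only, and we give no explicit bound on how large $n$ must be. For submodular valuations a gap between $3/5$ and $2/3$ remains.

\subsection{A Technical Overview}

Scale all shares to $1$, and say that a set \emph{wins} for an agent if it reaches the target fraction. Call a good of an MMS bundle \emph{essential} if the bundle stops winning without it. For a target of at most $2/3$, submodularity allows at most two essential goods in a bundle. This fact is what reduces the hard instances to matching problems in graphs.

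As in~\cite{LLTWZ}, we distinguish two regimes according to the slack of a configuration LP. When the slack is large, we round the LP. A small fraction of the agents take sets from the LP solution. The others recombine their MMS bundles into \emph{boxes}, in which every position of a bundle can be filled by any of many goods. Ramsey's theorem produces the boxes, and Hall's theorem fills them.

When the slack is small, we show that almost all agents depend on one common set of scarce goods. Either there are about $n$ scarce goods and almost every bundle contains one of them, or there are about $2n$ and almost every bundle contains two. The main difficulty is that the count must be exact. If there are $n-d$ scarce goods, then $d$ agents must be served from the few bundles that lack one. Here $d$ may be anywhere between $1$ and $o(n)$, and so far below the error of the rounding. We handle all scales of $d$ with one selection lemma. It uses sunflowers for bundle types that occur boundedly often, rounding for the other types, and a proximity theorem from integer programming to combine the two.

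After the scarce goods have been balanced, the first case ends with a bipartite matching. The second ends with a rainbow matching in graphs whose degrees are about half the number of vertices. There we show that a short augmentation exists unless almost all the graphs share a large, nearly independent set, and we treat that situation separately.

\subsection{Related Work}

\paragraph{MMS Beyond Additive Valuations.}
For submodular valuations, the guarantee has been improved from $0.21$~\cite{BK} to $1/3$~\cite{GHSSY} and then to $10/27$~\cite{BF}. Exact MMS allocations exist for matroid rank functions~\cite{BV}. Chekuri, Kulkarni, Kulkarni, and Mehta~\cite{CKKM} obtained $1/2$ for separable piecewise-linear concave valuations, and nearly $1-1/e$ for submodular valuations when every good is small relative to the share. For two submodular agents the optimal constant is $2/3$~\cite{KKM,CC}. Our impossibility example replicates the two-agent obstruction, using a counting argument like that of Christodoulou, Christoforidis, Mastrakoulis, and Sgouritsa~\cite{CCMS}, so that the valuations are gross substitutes for every even $n$. Our main contribution is the matching existence theorem. For recent results on XOS and subadditive valuations, see Li and Sun~\cite{LS}.

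\paragraph{Rainbow Matchings.}
We use the asymptotic rainbow matching theorem of Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{CPS}, and our random reserve is an instance of their sampling trick. Our final augmentation is in the spirit of the rainbow version of Dirac's theorem due to Joos and Kim~\cite{JK}.

\section{Preliminaries}

There is a set $M$ of goods and a set $[n]$ of agents. Each valuation $v_i\colon2^M\to\mathbb R_{\ge0}$ is monotone and submodular, with $v_i(\emptyset)=0$. We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\setminus\{x\}$. The share of agent $i$ is
\[
\mu_i=\max_{(P_1,\dots,P_n)}\ \min_{j\in[n]}v_i(P_j),
\]
where the maximum is over all partitions of $M$ into $n$ sets. By monotonicity, it suffices to construct partial allocations.

A valuation is \emph{gross substitutes} if raising the prices of some goods never forces the agent to stop demanding a good whose price is unchanged. Equivalently, it is M$^\natural$-concave. We use three standard properties of such a valuation $v$; see~\cite{Murota,PL}. For a price vector $q$, let $U_q(X)=\max_{S\subseteq X}\{v(S)-q(S)\}$.
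\begin{itemize}
\item[(G1)] For distinct goods $a,b,c$, we have $v(\{a,b\})+v(c)\le\max\{v(\{a,c\})+v(b),\,v(\{b,c\})+v(a)\}$.
\item[(G2)] For every $q$, the set function $U_q$ is monotone and submodular.
\item[(G3)] If $\mathcal I$ is the family of independent sets of a matroid on $X$, then
\[
\max_{S\in\mathcal I}v(S)=\min_{q\in\mathbb R^X}\Bigl\{U_q(X)+\max_{S\in\mathcal I}q(S)\Bigr\}.
\]
This is a case of the M$^\natural$-concave intersection theorem.
\end{itemize}

Besides the theorems of Hall and Ramsey and the sunflower lemma, we use the following results.

\begin{theorem}[\cite{CPS}]\label{thm:cps}
For all sufficiently large $N$, given $N$ matchings in a multigraph, each of size at least $N+20N^{15/16}$, one can choose an edge from each so that the chosen edges are pairwise disjoint.
\end{theorem}

\begin{theorem}[\cite{DH}]\label{thm:dh}
A $3$-partite $3$-uniform hypergraph with parts of size $N$, in which every vertex lies in at least $2N^2/3$ edges, has a perfect matching.
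\end{theorem}

\begin{theorem}[\cite{CGST}]\label{thm:prox}
Let $A$ be an integer matrix with $d$ columns whose subdeterminants are at most $\Delta$ in absolute value. If $Ay\le b$ has an integer solution, then every real solution is within $\ell_\infty$-distance $d\Delta$ of an integer solution.
\end{theorem}

We prove both guarantees together. Set $\theta=2/3$ if all valuations are gross substitutes, and $\theta=3/5$ otherwise.

\begin{definition}
For a valuation $v$, a set $S$ \emph{wins} if $v(S)\ge\theta$, and \emph{loses} otherwise. It is a \emph{token} if $v(S)\ge1-\theta$. We apply the same terms to single goods. A good $x$ of a set $B$ with $v(B)\ge1$ is \emph{essential} if $B-x$ loses.
\end{definition}

\begin{lemma}\label{lem:tokens}
Let $v(B)\ge1$ and $x\in B$.
\begin{enumerate}
\item[(a)] If $R$ is a token, then $R+x$ or $R\cup(B-x)$ wins.
\item[(b)] If $x$ loses, then $B-x$ is a token.
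\item[(c)] The set $B$ has at most two essential goods, and each has value above $1-\theta$. If $a$ and $b$ are both essential, then $\{a,b\}$ wins, and for every good $c$ that is a token, $\{a,c\}$ or $\{b,c\}$ wins.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), submodularity gives $v(R+x)+v(R\cup(B-x))\ge v(B)+v(R)\ge2-\theta\ge2\theta$. Part (b) follows from subadditivity.

For (c), an essential good $a$ has marginal value above $1-\theta$ with respect to every subset of $B-a$. Hence two essential goods are together worth more than $2(1-\theta)\ge\theta$, so no third good is essential. Now let $c\notin\{a,b\}$ be a token. If $\theta=3/5$, then
\[
v(\{a,c\})+v(\{b,c\})\ge v(\{a,b\})+v(c)\ge3(1-\theta)=2\theta.
\]
If $\theta=2/3$, then by (G1) we may assume that $v(\{a,c\})\ge v(c)+v(\{a,b\})-v(b)$, and this is at least $2/3$.
\end{proof}

\section{Allocation with Bounded Demand}

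\begin{theorem}\label{thm:main}
For every $r$ there is an $n_0$ such that every instance with $n\ge n_0$ agents and submodular valuations of demand at most $r$ has a $3/5$-MMS allocation. If the valuations are gross substitutes, it has a $2/3$-MMS allocation.
\end{theorem}

We first remove goods that win on their own (Section~\ref{sec:reduction}) and settle the case in which the LP has large slack (Section~\ref{sec:large}). We then identify the scarce goods (Section~\ref{sec:structure}), prove the selection lemma (Section~\ref{sec:selection}), and complete the allocation (Sections~\ref{sec:one} and~\ref{sec:two}).

\subsection{Reduction and LP Framework}\label{sec:reduction}

An instance with $n$ agents and demand at most $r$ is \emph{reduced} if no single good wins for any agent, and every agent has $n$ disjoint sets, each with at most $r$ goods and value at least $1$. We fix these sets and call them her \emph{bundles}. An agent is \emph{served} if she receives a winning set. The next two lemmas are proved in Appendix~\ref{app:reduction}.

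\begin{lemma}\label{lem:sunflower}
For all $k$ and $r$ there is an $N$ with the following property. If each of $N$ agents has a list of $k$ disjoint sets of size at most $r$, then there are distinct agents $i_1,\dots,i_k$ such that the $j$-th sets of the agents $i_j$, for $j\in[k]$, are pairwise disjoint.
\end{lemma}

\begin{lemma}\label{lem:reduction}
Theorem~\ref{thm:main} holds if all agents can be served in every reduced instance with sufficiently many agents.
\end{lemma}

From now on we fix $r$ and suppose, for a contradiction, that there is a sequence of reduced instances with $n\to\infty$ in which not all agents can be served. Asymptotic notation refers to this sequence and is uniform over agents and goods. We pass to subsequences freely.

In a \emph{fractional allocation}, each agent has a probability distribution over her winning sets with at most $2r$ goods. The \emph{load} of a good is the sum, over all agents, of the probability that the agent's set contains it. The configuration LP minimizes the maximum load. Let $\lambda$ be its optimum. Choosing a uniformly random bundle for each agent shows that $\lambda\le1$. Along a subsequence, either $\lambda\le1-c$ for a constant $c>0$, or $\lambda\to1$.

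\subsection{Large Slack}\label{sec:large}

We state the rounding lemmas in the generality needed later. Given at most three sets of goods $Y_q$, the \emph{profile} of a set $S$ is the vector with entries $|S\cap Y_q|$.

A \emph{box of width $K$} for an agent is a list of at most $r$ disjoint sets of $K$ goods, called its \emph{sides}, such that every choice of one good from each side wins. The following lemma is proved in Appendix~\ref{app:boxes}.

\begin{lemma}\label{lem:boxes}
For all $K$ and $\eta>0$ there is a $z_0$ with the following property. From any family $\cB$ of at least $z_0$ bundles of one agent, we can form at least $|\cB|/((1+\eta)K)$ pairwise disjoint boxes of width $K$, using only goods of these bundles. Every choice of one good from each side of a box has the profile of some member of $\cB$.
\end{lemma}

A \emph{request} of an agent consists of a subfamily $\cB$ of her bundles and a distribution $\cD$ over sets of at most $2r$ goods. These sets need not win.

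\begin{lemma}\label{lem:round}
Let $c,\alpha\in(0,1)$ and $\eta=c\alpha/10$. There is a $z_0$ for which the following holds. Suppose that the agents independently either stay idle or draw a request $(\cB_i,\cD_i)$ with $|\cB_i|\ge z_0$. Let $B_i$ be uniform in $\cB_i$ and let $D_i\sim\cD_i$, both sets being empty for an idle agent. Assume that for every good $e$,
\begin{equation}\label{eq:loads}
\sum_i\Pr[e\in B_i]\le1+\eta\qquad\text{and}\qquad\sum_i\Pr[e\in D_i]\le1-c.
\end{equation}
Let each requesting agent \emph{propose} $D_i$ independently with probability $\alpha$, and let the \emph{reserve} $Z$ contain each good independently with probability $\eta$. Then we can allocate goods outside $Z$ so that:
\begin{enumerate}
\item Each proposer receives $D_i$ or \emph{fails}. Every other requesting agent receives a winning set with the profile of a member of $\cB_i$, or fails.
\item Conditioned on her request and her proposal, a proposer fails with probability at most $4r\alpha$. Conditioned on her request alone, an agent fails with probability at most $5r\alpha^2$.
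\end{enumerate}
\end{lemma}
\begin{proof}
A proposer fails if her set meets $Z$ or another proposal. This has probability at most $2r(\eta+\alpha)\le4r\alpha$.

Every other requesting agent forms boxes of width $K$ by Lemma~\ref{lem:boxes} and chooses one uniformly at random. The constant $K$ is fixed below. Set $u=1-\alpha+4\eta$. Call a good \emph{blocked} if it lies in $Z$ or in a proposal, \emph{crowded} if it lies in more than $uK$ chosen boxes, and \emph{usable} if it is neither.

Condition on one agent's request and box, and let $Q$ be one of its sides. The number of other chosen boxes containing a given good is a sum of independent indicators. Its mean is at most $(1-\alpha)(1+\eta)^2K\le(u-\eta)K$. By Chebyshev's inequality, each good of $Q$ is crowded with probability $O(1/(\eta^2K))$. By Markov's inequality, more than $\eta K$ goods of $Q$ are crowded with probability $O(1/(\eta^3K))$.

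The number of blocked goods in $Q$ is at most $|Z\cap Q|$ plus the sum of $|D_j\cap Q|$ over all proposers $j$. This is a sum of independent terms, each at most $2r$, with mean at most $(\eta+\alpha(1-c))K=(\alpha-9\eta)K$. It exceeds $(\alpha-8\eta)K$ with probability $O(r/(\eta^2K))$.

Outside these two events, $Q$ has at least $(1-\alpha+7\eta)K\ge uK$ usable goods. The agent fails if one of her sides has fewer than $uK$ usable goods. For large $K$ this has probability at most $\alpha^2$. Among the agents who do not fail, every side has at least $uK$ usable goods, and every usable good lies in at most $uK$ sides. Hall's theorem assigns distinct usable goods to all these sides. The total failure probability is at most $4r\alpha^2+\alpha^2\le5r\alpha^2$.
\end{proof}

Agents who fail will be served from the reserve.

\begin{lemma}\label{lem:reserve}
Fix $\eta>0$ and a set $H$ of at most $4n/3$ goods. With probability $1-o(1)$, the reserve has the following property. After any $\eta n/20$ of its goods are deleted, any $\eta n/(20r)$ agents can be served from the remaining goods, each with at most one good of $H$.
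\end{lemma}
\begin{proof}
Fix an agent and a losing set $R$ that avoids $H$ and consists of at most $2r$ goods from her bundles. Call a good $e$ \emph{helpful} if $R+e$ wins, or if $e\notin H$ and its marginal value with respect to $R$ exceeds $(1-\theta)/r$.

At least $n/3$ of her bundles contain at most one good of $H$, and each such bundle $B$ contains a helpful good. Indeed, if $B\setminus H$ has marginal value above $1-\theta$ with respect to $R$, then one of its goods is helpful. Otherwise $R\cup(B\cap H)$ has value at least $\theta$, so $B\cap H$ consists of one helpful good.

There are $n^{O(r)}$ choices of the agent and $R$. By the Chernoff bound, with probability $1-o(1)$ the reserve contains at least $\eta n/6$ helpful goods for each of them. Now let the agents, one at a time, start from $R=\emptyset$ and add unused helpful goods until they win. As $(1-\theta)/r\ge1/(3r)$, each agent takes at most $2r$ goods, and only the last can lie in $H$. Helpful goods never run out, since $\eta n/20+\eta n/10<\eta n/6$.
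\end{proof}

If $\alpha\le c/(10^4r^2)$, then $5r\alpha^2\le\eta/(200r)$. By Markov's inequality, we then have
\begin{equation}\label{eq:fail}
\Pr[\text{at most $\eta n/(40r)$ agents fail in Lemma~\ref{lem:round}}]\ge4/5.
\end{equation}

\begin{lemma}\label{lem:large}
If $\lambda\le1-c$ for a constant $c>0$, then all agents can be served when $n$ is large.
\end{lemma}
\begin{proof}
Let each agent request all her bundles, together with her distribution in an optimal fractional allocation. Apply Lemma~\ref{lem:round} with $\alpha=c/(10^4r^2)$. By~\eqref{eq:fail} and Lemma~\ref{lem:reserve} with $H=\emptyset$, with positive probability all agents who fail can be served from the reserve.
\end{proof}

\subsection{Small Slack: The Scarce Goods}\label{sec:structure}

\begin{lemma}\label{lem:structure}
Suppose that $\lambda\to1$. Along a subsequence, all but $o(n)$ agents can be declared \emph{typical} so that one of the following holds.

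\smallskip\noindent\textbf{Type I.} There is a set $H$ of $n+o(n)$ goods. Each typical agent $i$ has a family $\cR_i$ of between $\Omega(n)$ and $n$ disjoint tokens, each avoiding $H$ and of size at most $r$, such that:
\begin{enumerate}
\item All but $o(n)$ of her bundles contain exactly one good of $H$.
\item The set $R+h$ wins for all but $o(n^2)$ pairs $(R,h)\in\cR_i\times H$.
\item For some constants $c,\beta>0$, the typical agents have distributions $\cD_i$ that put total load at most $1-c$ on every good. With probability $\beta$, $\cD_i$ gives a uniform member of $\cR_i$. Otherwise it gives a winning set of size at most $r$ with at most one good of $H$.
\end{enumerate}

\noindent\textbf{Type II.} There is a set $V$ of $2n+o(n)$ goods, each of which is a token for all but $o(n)$ agents. For each typical agent, all but $o(n)$ of her bundles contain exactly two goods of $V$, and both are essential.
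\end{lemma}
\begin{proof}
For $\gamma\in(0,1)$, let $C_\gamma$ be the set of goods that are essential, in one of the agent's bundles, for at least $(1-\gamma)n$ agents. Each agent has at most $2n$ essential goods, so $|C_\gamma|\le2n/(1-\gamma)$.

Suppose first that $|C_\gamma|\ge2n-o(n)$ for every fixed $\gamma$. Let $V=C_\gamma$, where $\gamma\to0$ sufficiently slowly. Then $|V|=2n+o(n)$, and there are $2n^2-o(n^2)$ pairs of an agent and one of her essential goods in $V$. So all but $o(n)$ agents have $2n-o(n)$ essential goods in $V$. Since a bundle has at most two essential goods, Type II follows.

Otherwise there are constants $\gamma,\delta>0$ such that $C=C_\gamma$ has at most $(2-\delta)n$ goods along a subsequence. Each agent has at least $\delta n/2$ bundles with at most one good of $C$. Deleting that good, if there is one, gives a family $\cR_i$ of disjoint tokens that avoid $C$, by Lemma~\ref{lem:tokens}(b). We now use three fractional allocations.

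\smallskip\noindent\emph{The first allocation.}
Each agent picks a bundle $B$ and a good $x\in B$ uniformly at random. She takes $B-x$ if it wins, and $B$ otherwise. All loads are at most $1$, and loads outside $C$ are at most $1-\gamma/r$.

\smallskip\noindent\emph{The second allocation.}
Each agent picks $B$, $x\in B$, and $R\in\cR_i$ uniformly at random. She takes $R+x$ if it wins, and $R\cup(B-x)$ otherwise. By Lemma~\ref{lem:tokens}(a), her set wins. Loads are at most $1$ on $C$ and at most $1+2/\delta$ elsewhere. For $\varepsilon>0$, let $H_\varepsilon$ be the set of goods in $C$ with load above $1-\varepsilon$.

Call a good $e\in B\cap C$ \emph{firm} for the agent if, given that she picks $B$, she takes $e$ with probability above $1-1/(2r)$. If $e$ and $e'$ are distinct goods of $B\cap C$, then she omits one of them whenever $x=e$. Hence each bundle has at most one firm good. Each good of $H_\varepsilon$ is firm for at least $(1-2r\varepsilon)n$ agents. Therefore $|H_\varepsilon|\le n/(1-2r\varepsilon)$ for small $\varepsilon$.

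Mix the second allocation into the first with a small constant weight. For fixed $\varepsilon$, the mixture has load at most $1$ everywhere and load $1-\Omega(1)$ outside $H_\varepsilon$.

\smallskip\noindent\emph{The third allocation.}
Fix $\varepsilon$, and suppose that $\varepsilon n$ agents each have $\varepsilon n$ disjoint winning sets of size at most $2r$ that avoid $H_\varepsilon$. Let these agents choose uniformly among those sets, and let the others choose uniformly among their bundles. Loads are then at most $1-\varepsilon$ on $H_\varepsilon$ and $O(1)$ elsewhere. Mixing this allocation into the previous mixture with a small constant weight gives $\lambda\le1-\Omega(1)$. Since $\lambda\to1$, this situation occurs for only finitely many $n$.

\smallskip
Let $H=H_\varepsilon$, where $\varepsilon\to0$ sufficiently slowly. Then $|H|\le n+o(n)$. Moreover, all but $o(n)$ agents have only $o(n)$ disjoint winning sets of size at most $2r$ that avoid $H$. Declare these agents typical. All but $o(n)$ bundles of a typical agent meet $H$. This gives $|H|=n+o(n)$ and property~1.

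For property~2, let $B$ be a bundle whose only good in $H$ is $h$, and let $R\in\cR_i$. If $R+h$ loses, then $R\cup(B-h)$ is a winning set that avoids $H$. A maximal disjoint family of these winning sets covers $o(n)$ goods, and each good is involved in at most $2n$ pairs $(R,B)$. So $R+h$ loses for only $o(n^2)$ such pairs. By property~1, these bundles cover all but $o(n)$ goods of $H$.

For property~3, let $\cD_i$ give a uniform member of $\cR_i$ with probability $\beta$. Otherwise it follows the first allocation, restricted to bundles with exactly one good of $H$. Loads are at most $1-\beta+o(1)$ on $C$ and at most $1-\gamma/r+2\beta/\delta+o(1)$ elsewhere. It suffices to take $\beta$ small.
\end{proof}

\subsection{Small Slack: Selecting Bundles}\label{sec:selection}

The scarce set may be slightly too small to give each agent one or two of its goods. The next lemma removes this deficit exactly, by serving some agents from bundles that use fewer scarce goods.

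\begin{lemma}\label{lem:select}
Fix at most three sets of goods $Y_q$ and numbers $a_q\in\{1,2\}$. Call a bundle $B$ \emph{lean} if $|B\cap Y_q|<a_q$ for some $q$. Let $P$ be a set of $\Omega(n)$ agents, each with at most $z=o(n)$ lean bundles. Suppose that for every lean bundle $B$ of an agent in $P$ and every $x\in B$, one of the following holds:
\begin{itemize}
\item the set $B-x$ wins; or
\item there are $\Omega(n)$ disjoint sets $F$, each of size at most $r$ and disjoint from $B$, such that $(B-x)\cup F$ wins and its profile is coordinatewise at most that of $B$.
\end{itemize}
Then, along a subsequence, we can serve a set $S\subseteq P$ of at most $z+O(1)$ agents, with at most $2r$ goods each, so that at least $a_q(n-|S|)$ goods of $Y_q$ remain unused for every $q$.
\end{lemma}
\begin{proof}
Let $z_{i\pi}$ be the number of lean bundles of agent $i$ with profile $\pi$. Summing $a_q-|B\cap Y_q|$ over her $n$ bundles gives at least $a_qn-|Y_q|$, and bundles that are not lean contribute at most zero. Hence, for each $i\in P$, the vector $y=(z_{i\pi})_\pi$ satisfies
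\begin{equation}\label{eq:savings}
\sum_\pi(a_q-\pi_q)\,y_\pi\ge a_qn-|Y_q|\qquad\text{for all }q.
\end{equation}
It suffices to find a nonnegative integer solution $y$ with $\sum_\pi y_\pi\le z+O(1)$ and to serve, for each $\pi$, exactly $y_\pi$ agents with sets of profile at most $\pi$.

Consider the $O(1)$ profiles one at a time. Suppose that for some constant $k$, along a subsequence, $\Omega(n)$ agents of $P$ have $z_{i\pi}=k$. Then keep only these instances and agents, and call $\pi$ \emph{rare}. Otherwise, discard $o(n)$ agents so that $\min_{i\in P}z_{i\pi}\to\infty$, and call $\pi$ \emph{common}. At the end, $P$ still has $\Omega(n)$ agents.

Let $\bar z_\pi$ be the average of $z_{i\pi}$ over $P$. Then $\bar z$ satisfies~\eqref{eq:savings}. Fix the rare coordinates at their values in $\bar z$. The resulting system has an integer solution, namely the vector of any agent in $P$. Theorem~\ref{thm:prox} gives a nonnegative integer solution $y$ with $y_\pi=\bar z_\pi$ for rare $\pi$ and $y_\pi\le\bar z_\pi+O(1)$ for common $\pi$.

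\smallskip\noindent\emph{Rare profiles.}
Each agent lists her lean bundles of rare profiles, in a fixed order of the profiles. By Lemma~\ref{lem:sunflower}, we can serve $y_\pi$ agents with bundles of profile $\pi$, simultaneously for all rare $\pi$. This uses $O(1)$ agents and goods.

\smallskip\noindent\emph{Common profiles.}
Apply Lemma~\ref{lem:round} with $c=1/(2r)$ and a small constant $\alpha$. Agent $i\in P$ draws a request for the common profile $\pi$ with probability $(1+\eta)z_{i\pi}/|P|$. These probabilities sum to $o(1)$, and she is idle otherwise. Her family consists of her lean bundles of profile $\pi$. Her distribution picks such a bundle $B$ and a good $x\in B$ uniformly. It returns $B-x$ if this set wins, and otherwise $(B-x)\cup F$ for a uniform choice of $F$.

The first sum in~\eqref{eq:loads} is at most $1+\eta$. Given $B$, a good of $B$ is returned with probability at most $1-1/r$, and any other good with probability $O(1/n)$. So the second sum is at most $(1+\eta)(1-1/r+O(z/n))\le1-c$.

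Since $\bar z_\pi\to\infty$, with probability $1-o(1)$ at least $(1+\eta/2)\bar z_\pi$ agents request $\pi$. In expectation, at most $10r\alpha^2\bar z_\pi$ of them fail. So more than $\eta\bar z_\pi/4$ of them fail with probability at most $40r\alpha^2/\eta=800r^2\alpha$. If $\alpha$ is small enough, there is an outcome in which, for every common $\pi$, at least $(1+\eta/4)\bar z_\pi$ agents who request $\pi$ are served with sets of profile at most $\pi$.

Discard the $O(1)$ of these agents who were served in the rare step or whose sets meet the goods used there. More than $y_\pi$ agents remain for each common $\pi$, and we keep exactly $y_\pi$.
\end{proof}

\subsection{Small Slack: One Scarce Good per Bundle}\label{sec:one}

\begin{lemma}\label{lem:one}
In Type I, all agents can be served along a subsequence.
\end{lemma}
\begin{proof}
\emph{Step 1: Rounding.}
Apply Lemma~\ref{lem:round} with $\alpha=c/(10^4r^2)$, taking profiles with respect to $H$. Each typical agent requests her bundles with exactly one good of $H$, together with the distribution $\cD_i$ of Lemma~\ref{lem:structure}.

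With probability $1-o(1)$, at least $\alpha\beta n/2$ agents propose a member of $\cR_i$. With probability at least $1-16r\alpha$, at most $\alpha\beta n/4$ of them fail. By property~2 and Markov's inequality, with probability $1-o(1)$ there are only $o(n^2)$ pairs of a proposed token $R$ and a good $h\in H$ for which $R+h$ loses. Fix an outcome in which these events, the event in~\eqref{eq:fail}, and the conclusion of Lemma~\ref{lem:reserve} all hold.

Let $L$ be the set of agents who receive a member of $\cR_i$, so $|L|=\Omega(n)$. Remove $o(n)$ agents from $L$, taking back their tokens, and delete $o(n)$ goods from $H$ to obtain a set $H'$. We can do this so that each remaining token loses with only $o(n)$ goods of $H'$, and each good of $H'$ loses with only $o(n)$ of the tokens.

\smallskip\noindent\emph{Step 2: Removing the deficit.}
Disregarding the allocation of Step~1, we find $o(n)$ \emph{special} agents, at least $n-|H'|$ in number, with disjoint winning sets that avoid $H'$.

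Say that a good $x$ \emph{completes} a typical agent $i$ if $R+x$ wins for at least half of the tokens $R\in\cR_i$. Start with $T=\emptyset$. While $|H'\cup T|<n$ and some good $x\notin H'\cup T$ completes an undesignated typical agent, add $x$ to $T$ and \emph{designate} that agent for $x$. Set $Y=H'\cup T$, and note that $|T|=o(n)$.

If $|Y|<n$, apply Lemma~\ref{lem:select} to the single set $Y$, with $a=1$, and to the undesignated typical agents. Each has $o(n)$ lean bundles by property~1. If $B$ is lean and $x\in B$, then $x\notin Y$, so $x$ does not complete the agent. By Lemma~\ref{lem:tokens}(a), the set $(B-x)\cup R$ wins for at least half of the tokens $R\in\cR_i$. All but $o(n)$ of these tokens avoid $Y\cup B$. The lemma therefore applies, and its conclusion forces it to serve at least $n-|Y|$ agents. Their sets have the profile of a lean bundle or less, so they avoid $Y$.

Finally, serve each designated agent with her good of $T$ and a suitable token that avoids $Y$ and all goods used so far in this step. She has $\Omega(n)$ disjoint choices, and only $o(n)$ are excluded. The agents served in this step are the special agents.

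\smallskip\noindent\emph{Step 3: Completion.}
The special agents give up what they received in Step~1, leave $L$, and take their sets from Step~2. Any other agent whose set meets these sets gives up her set and leaves $L$. Only $o(n)$ agents are affected. At most $\eta n/(40r)+o(n)$ agents outside $L$ are now unserved. We serve them from the reserve by Lemma~\ref{lem:reserve}, avoiding the goods of the special agents.

The special agents and the agents in $L$ hold no good of $H'$, and everyone else holds at most one. Since there are at least $n-|H'|$ special agents, at least $|L|$ goods of $H'$ are unused. Choose $|L|$ of them, and join an agent of $L$ to a good if her token wins together with that good. This bipartite graph has minimum degree $|L|-o(n)\ge|L|/2$. It has a perfect matching, which serves all of $L$.
\end{proof}

\subsection{Small Slack: Two Scarce Goods per Bundle}\label{sec:two}

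We now assume Type II. Let $G_i$ be the graph on $M$ whose edges are the winning pairs of agent $i$. Call a bundle of a typical agent \emph{regular} if it contains exactly two goods of $V$ and both are essential. These two goods form one of her \emph{core pairs}. Her core pairs are disjoint and cover all but $o(n)$ goods of $V$. By Lemma~\ref{lem:tokens}(c), they are edges of $G_i$, and
\begin{equation}\label{eq:dirac}
\text{every good that is a token for $i$ is adjacent in $G_i$ to an end of each of her core pairs.}
\end{equation}

We say that the sequence is \emph{split} if, along a subsequence, there is a set $V_2\subseteq V$ of at least $n-o(n)$ goods that spans only $o(n^2)$ edges of $G_i$ for all but $o(n)$ agents $i$. In that case we pass to the subsequence, set $V_1=V\setminus V_2$, and call $V_1$ and $V_2$ the \emph{sides}.

Consider a typical agent for whom $V_2$ spans $o(n^2)$ edges. By~\eqref{eq:dirac}, only $o(n)$ of her core pairs lie inside $V_2$. Hence both sides have $n+o(n)$ goods, and all but $o(n)$ of her core pairs have one end on each side. By~\eqref{eq:dirac} again, $G_i$ contains all but $o(n^2)$ pairs of $V_1\times V_2$.

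Thus, in the split case, we can delete $o(n)$ goods from $V$ and declare $o(n)$ more agents atypical so that the following holds:
\begin{equation}\label{eq:triples}
\begin{gathered}
\text{each typical agent and each good of $V$ lies in only $o(n^2)$ triples $(i,a,b)$}\\
\text{with $i$ typical, $a\in V_1$, $b\in V_2$, and $\{a,b\}\notin G_i$.}
\end{gathered}
\end{equation}
In the split case, we also require a regular bundle to have one good on each side. Each typical agent still has $n-o(n)$ regular bundles.

\begin{lemma}\label{lem:balance}
Along a subsequence, we can serve $o(n)$ agents, including all atypical agents, so that the following holds, where $k$ is the number of agents who remain. At least $2k$ goods of $V$ are unused. In the split case, at least $k$ goods of each side are unused.
\end{lemma}
\begin{proof}
Choose $\nu=o(n)$ with $\nu\to\infty$ that bounds the number of atypical agents, the number of irregular bundles of each typical agent, $\bigl||V|-2n\bigr|$, and, in the split case, $\bigl||V_q|-n\bigr|$ for $q=1,2$. Set $\tau=\lceil\sqrt{n\nu}\rceil$.

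In the split case, call a good a \emph{$q$-substitute} for agent $i$ if it has at least $n/3$ neighbors in $G_i$ on the side $V_{3-q}$. By~\eqref{eq:dirac}, every good that is a token for a typical agent is a $1$-substitute or a $2$-substitute for her.

\smallskip\noindent\emph{Step 1: Collecting substitutes.}
Start with empty sets $T$, $T_1$, $T_2$. Each phase below repeats its operation until it is no longer possible or has been performed $\tau$ times.
\begin{itemize}
\item \emph{Phase $0$.} Pick an undesignated typical agent and a good $x\notin V\cup T$ that is a token for her. Designate her for $x$, and add $x$ to $T$. In the split case, also add $x$ to one set $T_q$ for which $x$ is a $q$-substitute for her.
\item \emph{Phase $q$, for $q=1,2$, in the split case only.} Pick an undesignated typical agent and a $q$-substitute $x\notin V_q\cup T_q$ for her. Designate her for $x$, and add $x$ to $T_q$ and to $T$.
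\end{itemize}
Let $Y_0=V\cup T$ and $a_0=2$. In the split case, let $Y_q=V_q\cup T_q$ and $a_q=1$ for $q=1,2$, so that $Y_0=Y_1\cup Y_2$. Call an index \emph{active} if its phase ended because the operation was no longer possible. Call a partial allocation \emph{balanced} if, for every index $q$, the number of unused goods of $Y_q$ is at least $a_q$ times the number of unserved agents.

\smallskip\noindent\emph{Step 2: Reaching balance.}
Apply Lemma~\ref{lem:select} to the active indices and the undesignated typical agents. Regular bundles are not lean, so each agent has at most $\nu$ lean bundles. To check the remaining hypothesis, let $B$ be lean and let $x\in B$ be essential. Then both $x$ and $R=B-x$ are tokens. The agent has $n-o(n)$ regular bundles $B'$ that avoid $T$.

Suppose that the sequence is not split, or that $x$ is both a $1$-substitute and a $2$-substitute for her. Then $x\in Y_q$ for every active $q$. For a good $a$ of the core pair of $B'$, Lemma~\ref{lem:tokens}(a) shows that $R+a$ or $R\cup(B'-a)$ wins. Either set adds to $R$ exactly one good of $Y_0$, so its profile is at most that of $B$.

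Otherwise, by symmetry, assume that $x$ is a $2$-substitute but not a $1$-substitute. Then $x\in Y_q$ for every active $q\in\{0,2\}$. For $\Omega(n)$ of the bundles $B'$, the good $b\in B'\cap V_2$ is not adjacent to $x$. For such a good, submodularity gives
\[
v_i(R+b)\ge v_i(b)+v_i(B+b)-v_i(\{x,b\})>2(1-\theta)\ge\theta.
\]
Since $b\notin Y_1$, the profile of $R+b$ is again at most that of $B$.

Lemma~\ref{lem:select} now serves $O(\nu)$ agents and establishes balance for the active indices. For an inactive index, $|Y_q|\ge a_qn-\nu+\tau$ and only $O(\nu)=o(\tau)$ goods have been used. So the allocation is balanced.

\smallskip\noindent\emph{Step 3: Atypical agents.}
We serve these agents one at a time and preserve balance. Each has $n-o(n)$ bundles that avoid $T$ and all used goods. If the sequence is not split, one of these bundles contains at most two goods of $V$, and she takes it.

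In the split case, she takes such a bundle with at most one good on each side, if there is one. Otherwise, since $|V|=2n+o(n)$, all but $o(n)$ of these bundles contain exactly two goods of $V$, both on the same side. Both sides occur, because each has $n+o(n)$ goods. Let $B$ contain two goods of $V_1$, one of them $a$, and let $B'$ contain two goods of $V_2$, one of them $b$. By Lemma~\ref{lem:tokens}, either $(B-a)+b$ or $(B-a)\cup(B'-b)$ wins. Each of these sets has one good on each side.

\smallskip\noindent\emph{Step 4: Designated agents.}
If the sequence is not split, serve each designated agent whose good is unused with that good and an unused neighbor in $V$. Such a neighbor exists by~\eqref{eq:dirac}. Balance is preserved and all of $T$ is now used, which proves the claim.

In the split case, let $k'=n-o(n)$ be the number of unserved agents. By balance and Hall's theorem, there are disjoint sets $U_1\subseteq Y_1$ and $U_2\subseteq Y_2$, each consisting of $k'$ unused goods. The set $U_q$ contains all but $o(n)$ goods of $V_q$. Every good $x\in U_q\setminus V_q$ lies in $T_q$, so it has its own designated agent, for whom it is a $q$-substitute. Serve her with $x$ and an unused neighbor in $U_{3-q}\cap V_{3-q}$. Each of these $o(n)$ operations removes one agent and one good from each of $U_1$ and $U_2$. Afterwards, the goods left in $U_q$ all lie in $V_q$.
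\end{proof}

\begin{lemma}\label{lem:two}
In Type II, all agents can be served along a subsequence.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:balance}, which leaves $k=n-o(n)$ typical agents. In the split case, choose $k$ unused goods on each side. By~\eqref{eq:triples} and Theorem~\ref{thm:dh}, the remaining agents can be given disjoint winning pairs.

Now suppose that the sequence is not split. Let $U$ be the set of unused goods of $V$, so $|U|\ge2k$. Each remaining agent has $n-o(n)$ core pairs inside $U$. By Theorem~\ref{thm:cps}, all but $o(n)$ of these agents can be given disjoint core pairs. We serve the others one at a time with winning pairs in $U$, changing the pairs of at most five agents each time. Throughout the process, $n-o(n)$ agents hold one of their own core pairs. We call them \emph{holders}.

For $c\in U$, let $W(c)$ be the set of goods $w$ held by a holder $j$ who does not hold $c$, such that $c$ is adjacent in $G_j$ to her other good. If $c$ is unused, then $j$ can take $c$ and release $w$. We call this an \emph{exchange}. Since $c$ is a token for all but $o(n)$ agents, \eqref{eq:dirac} shows that $W(c)$ meets the pairs of all but $o(n)$ holders. In particular, $|W(c)|\ge n-o(n)$.

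Let $i$ be unserved, and let $x$ and $y$ be unused goods of $U$. All but $o(n)$ goods of $V$ are tokens for $i$. After one exchange we may therefore assume that $x$ is such a token. Its neighborhood $\Gamma\subseteq V$ in $G_i$ has at least $n-o(n)$ goods. Suppose that we cannot serve one more agent by changing the pairs of at most four agents, and set $X=W(y)$.

The set $X$ is disjoint from $\Gamma$, since otherwise one exchange releases a neighbor of $x$. For every $c\in X$, the set $W(c)$ is also disjoint from $\Gamma$, since otherwise two exchanges do so. As $|V|=2n+o(n)$, each of the sets $X$ and $W(c)$ differs from $V\setminus\Gamma$ in $o(n)$ goods, and $|X|=n+o(n)$. It follows that all but $o(n)$ holders $j$ hold one good $c_j\in X$ and one good of $\Gamma$.

Fix such a holder $j$. Agent $i$ can take $x$ and the good of $j$ in $\Gamma$. This leaves $j$ unserved, with $c_j$ and $y$ unused. If $w\in W(c_j)$ and $w'\in W(y)$ belong to two distinct holders other than $j$, then two exchanges release both goods. By our assumption, $\{w,w'\}$ is not an edge of $G_j$. Since $W(c_j)$ contains all but $o(n)$ goods of $X$, the set $X$ spans only $o(n^2)$ edges of $G_j$.

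This conclusion holds for all but $o(n)$ agents $j$. If the process stopped early for infinitely many $n$, the sets $X$ would therefore show that the sequence is split. So for large $n$ the process serves everyone.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, then Lemma~\ref{lem:reduction} gives a sequence of reduced instances with $n\to\infty$ in which not all agents can be served. By Lemma~\ref{lem:large}, this sequence has $\lambda\to1$. By Lemma~\ref{lem:structure}, a subsequence is of Type I or Type II. Lemma~\ref{lem:one} or Lemma~\ref{lem:two} then serves all agents in some of these instances, a contradiction.
\end{proof}

\section{Optimality of the Constant}

\begin{theorem}\label{thm:upper}
For every even $n$, there is an instance with $n$ gross substitutes valuations of demand at most $2$ in which every allocation gives some agent at most $2/3$ of her maximin share.
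\end{theorem}
\begin{proof}
The goods form four groups $H_1,H_2,L_1,L_2$ of size $n/2$. Goods in $H_1\cup H_2$ are \emph{heavy} and have weight $2/3$. The others are \emph{light} and have weight $1/3$. Each agent divides the goods into two categories and values a set by adding the largest weight that it contains from each category. This is a weighted rank function of a partition matroid, so it is gross substitutes, and it has demand $2$.

Agents $1,\dots,n-1$ use the categories $H_1\cup L_1$ and $H_2\cup L_2$. Agent $n$ uses $H_1\cup L_2$ and $H_2\cup L_1$. Each agent can pair every heavy good with a light good from the other category, so every share is at least $1$.

Suppose that every agent receives value above $2/3$. Then each receives at least two goods, including a heavy one. There are $2n$ goods, of which $n$ are heavy, so each agent receives exactly one heavy and one light good, from different categories. Each of the first $n-1$ agents takes equally many goods from $H_1$ and from $L_2$. Agent $n$ takes either a good of $H_1$ and none of $L_2$, or a good of $L_2$ and none of $H_1$. This contradicts $|H_1|=|L_2|$.
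\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Reduction to Instances without Winning Goods}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:sunflower}]
For each agent, take the union of her $k$ sets. These unions have size at most $kr$. By the sunflower lemma, if $N$ is large, then many of them have the same pairwise intersection $X$. Here equal unions count as a sunflower with empty petals. By the pigeonhole principle, $k$ of these agents distribute the goods of $X$ among their $k$ sets in the same way. Call them $i_1,\dots,i_k$. For $j\ne j'$, the $j$-th set of $i_j$ and the $j'$-th set of $i_{j'}$ can meet only inside $X$, where they are disjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Suppose that all agents can be served in every reduced instance with at least $k_0$ agents. Consider an arbitrary instance with $n$ much larger than $k_0$. Agents with share zero need nothing, so we may replace them by copies of an agent with positive share. Scale every share to $1$. By the demand bound, each agent has $n$ disjoint bundles of size at most $r$ and value at least $1$.

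Take a maximal matching of agents to single goods that win for them. Let $\Lambda$ be the set of matched goods, and let $k=n-|\Lambda|$. Every agent has at least $k$ bundles that avoid $\Lambda$. If $k=0$, we are done. If $k\ge k_0$, then the unmatched agents and the goods outside $\Lambda$ form a reduced instance, and we are done as well. So assume that $1\le k<k_0$, and set $K=3k_0r$.

Call an unmatched agent \emph{flexible} if she has $K$ disjoint winning sets of size at most $2r$ that avoid $\Lambda$. For any other unmatched agent $u$, let $F_u$ be the union of a maximal disjoint family of such sets, so $|F_u|\le2rK$. At least $n-2rK$ of her bundles avoid $F_u$, and by maximality each of them meets $\Lambda$. Since $|\Lambda|\le n$, at least $n-4rK$ of them contain exactly one good of $\Lambda$. Let $\Lambda_u$ be the set of these goods, and write $R_z+z$ for the bundle containing $z\in\Lambda_u$.

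Suppose that $z,z'\in\Lambda_u$ are distinct and both lose for $u$. Then $R_{z'}$ is a token. The set $R_{z'}\cup R_z$ avoids $\Lambda\cup F_u$, so it loses. By Lemma~\ref{lem:tokens}(a), $R_{z'}+z$ wins. If $\Lambda_u$ has at most $K$ losing goods, delete them. Now every $z\in\Lambda_u$ either wins for $u$ on its own, or wins together with each of $K$ disjoint sets of size at most $r$ outside $\Lambda$.

All but $O(1)$ goods of $\Lambda$ lie in $\Lambda_u$ for every unmatched agent $u$ who is not flexible. Apply Lemma~\ref{lem:sunflower} to the agents matched to these goods, each listing $k$ bundles that avoid $\Lambda$. It serves $k$ of them with disjoint bundles outside $\Lambda$, and they release their matched goods. Give a different released good to each unmatched agent who is not flexible.

Finally, serve the unmatched agents one at a time. Each either wins already or has $K$ disjoint options outside $\Lambda$. At most $3kr<K$ goods outside $\Lambda$ are ever used, so one option is always available.
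\end{proof}

\subsection{Construction of Boxes}\label{app:boxes}

Fix one agent of a reduced instance, with valuation $v$. Single goods have value below $1$, so every set has value at most $r$.

\begin{lemma}\label{lem:transversal}
There is an $N_0=N_0(r)$ with the following property. Let $B_j=(b_{j,1},\dots,b_{j,s})$, for $j\in[N]$, be $N\ge N_0$ of her bundles, all of size $s$ and each ordered arbitrarily. Then there are distinct indices $j_1,\dots,j_s$ such that $\{b_{j_1,1},\dots,b_{j_s,s}\}$ wins.
\end{lemma}
\begin{proof}
We say that $b_{j,p}$ has \emph{position} $p$.

\smallskip\noindent\emph{Submodular valuations.}
We use the Poisson argument for the correlation gap~\cite{CCPV}. Let $R_t$ contain, for each position, a $\mathrm{Poisson}(t)$ number of independent uniform samples of goods with that position. Then
\[
\frac{d}{dt}\E[v(R_t)]=\frac1N\sum_{j,p}\E[v(R_t+b_{j,p})-v(R_t)]\ge1-\E[v(R_t)],
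\]
so $\E[v(R_1)]\ge1-1/e$. By submodularity, the expected value is concave in the number of samples from any one position. Applying Jensen's inequality to one position at a time shows that exactly one sample per position also gives expected value at least $1-1/e$. Two samples come from the same bundle with probability at most $r^2/N$. Hence some choice with distinct indices has value at least $1-1/e-r^3/N$. This exceeds $3/5$ for large $N$.

\smallskip\noindent\emph{Gross substitutes.}
Let $\delta=1/(6r)$, and let $\mathcal Q=\{0,\delta,2\delta,\dots,1\}^s$. We regard $q\in\mathcal Q$ as the price vector that charges $q_p$ for every good of position $p$.

Start with $X=\emptyset$. While some bundle disjoint from $X$ contains a good $b$ with $U_q(X+b)>U_q(X)+\delta$ for some $q\in\mathcal Q$, add $b$ to $X$. Each function $U_q$ is monotone and bounded by $r$, so the process stops after at most $|\mathcal Q|r/\delta$ steps. The goods of $X$ come from distinct bundles. If $N$ is large, at least $r$ bundles are disjoint from $X$. Let $B$ be one of them. By (G2), every $q\in\mathcal Q$ satisfies
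\[
1-\sum_pq_p\le U_q(X\cup B)\le U_q(X)+r\delta.
\]

Let $v^*$ be the largest value of a subset of $X$ with at most one good of each position. Apply (G3) to this partition matroid. Let $q_p$ be the maximum of zero and the optimal prices of the goods of position $p$. Raising all prices of position $p$ to $q_p$ does not increase the first term in (G3) and leaves the second term equal to $\sum_pq_p$. Thus $v^*\ge U_q(X)+\sum_pq_p$. We may cap each $q_p$ at $1$, because all marginal values are below $1$. Rounding $q$ up to $\mathcal Q$ then gives
\[
v^*\ge U_q(X)+\sum_pq_p-r\delta\ge1-2r\delta=\frac23.
\]
Take a subset of value $v^*$, and fill its missing positions from distinct bundles disjoint from $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boxes}]
Order each bundle. Its \emph{type} records its size and, for each position, which of the sets $Y_q$ contain the good in that position. There are $O(1)$ types, and we treat them separately.

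Fix a type of size $s$ and index its bundles. Color each set of indices $j_1<\dots<j_s$ by the set of permutations $\sigma$ of $[s]$ for which $\{b_{j_{\sigma(p)},p}:p\in[s]\}$ wins. Let $\ell\ge N_0$ be a large constant. By Ramsey's theorem, every sufficiently large collection of bundles of this type contains $\ell K$ bundles on which the coloring is constant. By Lemma~\ref{lem:transversal}, this color contains some permutation $\sigma$.

Divide these $\ell K$ bundles into consecutive groups $J_1,\dots,J_\ell$ of size $K$. For each $t=0,\dots,\ell-s$, form a box whose $p$-th side consists of the goods of position $p$ in the bundles of $J_{t+\sigma(p)}$. Every choice of one good from each side wins and has the profile of this type. The boxes are pairwise disjoint.

Remove these bundles and repeat, until only a bounded number of bundles of each type remain. We obtain at least $(1-r/\ell)(|\cB|-O(1))/K$ boxes, where the constant depends only on $r$, $\ell$, and $K$. This is at least $|\cB|/((1+\eta)K)$ if we first choose $\ell$ large and then choose $z_0$ large.
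\end{proof}

\end{document}
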